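# Uniqueness for the Lane–Emden equation on symmetric convex domains

Claude

*Autonomous unpublished manuscript*

## Abstract

We study positive solutions of $-\Delta u=u^p$ with zero boundary values on a bounded convex domain in $\mathbb R^n$. When the domain has $n$ independent mirror symmetries, we show that there is exactly one solution for
$$1<p\le 1+\frac1{6n+6}.$$
This range does not depend on the shape of the domain, and no boundary regularity is required.

The proof combines a convexity estimate for one solution, found by a maximum principle in doubled variables, with an integral inequality comparing that solution to any other.

## 1 Preface

### The uniqueness problem

Let $\Omega\subset\mathbb R^n$ be a bounded convex domain, with $n\ge2$. By a *solution* we mean a function $u\in C^2(\Omega)\cap C(\overline\Omega)$ with
$$
-\Delta u=u^p \text{ in }\Omega,\qquad u>0\text{ in }\Omega,\qquad u=0\text{ on }\partial\Omega. \tag{1.1}
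$$
A solution exists when $p>1$ and $(n-2)p<n+2$. It has long been conjectured that it is unique; see Kawohl [16] and Dancer [12].

In the plane the answer is known. Dancer [12] treated domains with two orthogonal axes of symmetry, and Lin [22] treated least-energy solutions. The general planar case was recently settled by Chen, Luo, Peng, Zhong and Zhou [9] for smooth domains, and by Bartolucci, Cosentino, Dutta and Thizy [4] for all convex domains.

In higher dimensions the conjecture is open even for symmetric domains. Uniqueness holds in the ball [13] and in domains close to a ball [23]. It also holds for $p$ close to $1$ (see [11, 22], and [8] for minimizers), and for nearly critical $p$ in symmetric domains [15]. These perturbation results give a range of exponents that depends on the domain. We know of no earlier exponent for which uniqueness has been proved in all boxes, or in all ellipsoids, of a given dimension $n\ge3$.

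### A range of exponents independent of the domain

We call $\Omega$ *mirror symmetric* if it is invariant under the reflections in $n$ hyperplanes with linearly independent normals. Boxes, ellipsoids, $\ell^q$ balls and regular polytopes are examples.

**Theorem 1.1.** *Let $\Omega\subset\mathbb R^n$ be a bounded, convex, mirror symmetric domain, and let*
$$1<p\le 1+\frac1{6n+6}.$$
*Then (1.1) has exactly one solution. This solution satisfies*
$$
-D^2\log u+\frac{3(p-1)}8\,D\log u\otimes D\log u\ \ge\ \frac{p-1}{28}\,u^{p-1}I. \tag{1.2}
$$

No assumption is made on the energy or Morse index of the solution. For $n\ge3$ the theorem covers a fraction $(n-2)/(24n+24)$ of the subcritical interval, so the range has the optimal order $1/n$.

This is not the full conjecture. We do not reach larger subcritical exponents, and our argument needs the symmetry.

### Estimates in doubled variables

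We use two maximum principles. Each is applied to a function of two sets of variables, and each uses the mixed second derivatives.

In Section 3 we compare the values of a function at two points, to show that the logarithm of the ratio of two solutions is Lipschitz. This method is due to Kružkov [20] in one dimension. We use the higher-dimensional form developed by Clutterbuck [10] and by Andrews and Clutterbuck [2].

In Section 4 the two variables are a point and a direction, and the result is (1.2). Related calculations appear in the convexity theorems of Kennington [17], Korevaar and Lewis [19], and Alvarez, Lasry and Lions [1]. Lee and Vázquez [21] constructed solutions for which $u^{-(p-1)/2}$ is convex. We need both a stronger power convexity and a lower bound that does not degenerate on long thin domains.

### Comparison of two solutions

In Section 5 we show that a solution satisfying (1.2) is the only solution. The argument is an integral identity of Bochner type, as in [6, 14].

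For the equation $-\Delta u=u\log u^2$, lower bounds on $-D^2\log u$ have recently been used to prove uniqueness theorems [24, 25]. The power nonlinearity gives extra terms, and our bound is too weak to be used alone. We make up the difference with a Hardy inequality on half-domains. The use of $\partial_\nu u$ on a half-domain goes back to [11, 12], and the use of reflections in Bochner's formula to Klartag [18] and Barthe and Cordero-Erausquin [3].

Section 6 constructs a solution satisfying (1.2). The standard results we need are listed in the Appendix.

## 2 Solutions and their logarithms

For a solution $u$ we write
$$
\beta=\frac{p-1}2,\qquad \tau=\frac{3\beta}4,\qquad \psi=-\log u,\qquad g=D\psi,\qquad c=u^{p-1}=e^{-2\beta\psi}.
$$
Equation (1.1) becomes
$$
\Delta\psi=|g|^2+c,\qquad\text{with}\quad Dc=-2\beta c\,g. \tag{2.1}
$$
If we set $K=D^2\psi+\tau\, g\otimes g$, then (1.2) reads
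$$
K\ge\frac{\beta c}{14}\,I. \tag{2.2}
$$
The matrix $K$ is unchanged when $u$ is multiplied by a positive constant. In the range of Theorem 1.1,
$$\beta\le\frac1{12(n+1)}\le\frac1{36}.$$

We call a domain *regular* if it is bounded and convex, with smooth boundary of strictly positive curvature.

Let $\varphi$ be the first Dirichlet eigenfunction of $\Omega$, with maximum $1$. By Theorem A.3, the sets
$$
\Omega_k=\{\varphi>1/k\},\qquad k\ge2, \tag{2.3}
$$
are regular domains. They increase to $\Omega$ and have all of its symmetries.

**Lemma 2.1 (Convexity near the boundary).** *Let $\Omega$ be regular. Suppose that $U\in C^2(\overline\Omega)$ is positive in $\Omega$, and that $U=0$ and $DU\ne0$ on $\partial\Omega$. Then there is an $a>0$ such that*
$$-D^2\log U\ge \frac aU\, I$$
*in a collar of $\partial\Omega$. The same constant and collar serve for all such functions sufficiently close to $U$ in $C^2(\overline\Omega)$.*

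**Proof:** On the tangent space of $\partial\Omega$, the form $-D^2U$ is $|DU|$ times the second fundamental form. So there are $a,A>0$ with $-D^2U+A\,DU\otimes DU\ge2aI$ on $\partial\Omega$.

The same inequality, with $a$ in place of $2a$, holds in a collar, for $U$ and for nearby functions. Take the collar so thin that these functions are less than $1/A$ there. The result follows from
$$-U D^2\log U=-D^2U+U^{-1}DU\otimes DU.\qquad\square$$

## 3 A gradient estimate for the ratio of two solutions

The following estimate allows us to integrate by parts without assuming anything about $\partial\Omega$.

**Lemma 3.1.** *If $u_0$ and $u_1$ are solutions on a bounded convex domain of diameter $d$, then*
$$
|D\log(u_1/u_0)|\le 2d\,\big(\max u_0^{p-1}+\max u_1^{p-1}\big).
$$

**Proof:** Let $u$ be either solution, and set $M=\max c$. Since $u$ is positive, it is the first Dirichlet eigenfunction of $-\Delta-c$ on $\Omega$.

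On the domain $\Omega_k$ of (2.3), let $u^{(k)}$ and $\varphi_k$ be the positive first eigenfunctions of $-\Delta-c$ and $-\Delta$. Suitably normalized, $u^{(k)}\to u$ in $H^1$, and hence in $C^1_{\rm loc}(\Omega)$. As $\varphi_k$ is the same for both solutions, it is enough to show that
$$f=\log(u^{(k)}/\varphi_k)\quad\text{satisfies}\quad |Df|\le2Md.$$

By Hopf's lemma $f$ is smooth on $\overline{\Omega_k}$. It satisfies
$$
\Delta f+2D\log\varphi_k\cdot Df+|Df|^2=\text{const}-c. \tag{3.1}
$$
Multiplying by $\varphi_k$ and approaching the boundary shows that the normal derivative of $f$ vanishes there.

Define
$$Z(x,y)=f(y)-f(x)-\omega(|y-x|),\qquad \omega(s)=Ms(2d-s/2),$$
so that $\omega'>0$ on $[0,d]$ and $\omega''=-M$. Suppose that $Z$ has a positive maximum at $(x,y)$. Then $x\ne y$, and we set $e=(y-x)/|y-x|$.

If $y$ were a boundary point with outward normal $\nu$, the outward derivative of $Z$ in $y$ would be $-\omega'\,e\cdot\nu<0$. This is impossible at a maximum. The same applies to $x$, so both points are interior, and $Df(x)=Df(y)=\omega'e$.

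Take second derivatives of $Z$ in the direction $(-e,e)$, and in the directions $(\xi,\xi)$ for $\xi$ in an orthonormal basis of $e^\perp$. Their sum gives
$$\Delta f(y)-\Delta f(x)\le4\omega''=-4M.$$
However, (3.1) and the concavity of $\log\varphi_k$ give
$$
\Delta f(y)-\Delta f(x)=-2\omega'\big(D\log\varphi_k(y)-D\log\varphi_k(x)\big)\cdot e-c(y)+c(x)\ge-M.
$$
So $Z\le0$, and $|Df|\le\omega'(0)=2Md$. $\square$

## 4 A convexity estimate

In this section we show that positivity of $K$ improves itself to (2.2). No symmetry is needed, and the constants do not depend on the dimension.

**Theorem 4.1.** *Let $u$ be a solution on a regular domain, with $0<\beta\le1/36$. If $K$ is positive definite in $\Omega$, then (2.2) holds.*

### 4.1 Calculation at a point of contact

We compare $K$ with a barrier $b\,I$, where $b\ge0$ is a smooth function of $\psi$. Primes on $b$ denote derivatives with respect to $\psi$.

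**Lemma 4.2.** *Suppose that $K\ge bI$ in $\Omega$, and that $K(e,e)=b$ at an interior point $x_0$ for a unit vector $e$. Then at $x_0$,*
$$
0\le A_0+\psi_e^2A_1, \tag{4.1}
$$
*where*
$$
\begin{aligned}
A_0&=2(1+\tau)b^2-2\beta cb-b'(c-|g|^2)-b''|g|^2,\\
A_1&=-\frac{\beta^2c}8+3\beta(b-b')-\frac{2Y^2}{c+(1+\tau)|g|^2},\\
Y&=\frac{\beta c}2-(2+\tau)b+b'.
\end{aligned}
$$

**Proof:** Write $B=D^2\psi$ and $P=(1+\tau)|g|^2$. The function
$$F(x,\xi)=K(x)(\xi,\xi)-b\,|\xi|^2$$
is non-negative on $\Omega\times\mathbb R^n$, and vanishes at $(x_0,e)$. The first derivative condition in $\xi$ is $Be=be-\tau\psi_e g$. It gives
$$
\psi_{ee}=b-\tau\psi_e^2,\qquad Be\cdot g=\psi_e(b-\tau|g|^2),\qquad |Be|^2=b^2-2\tau b\psi_e^2+\tau^2\psi_e^2|g|^2. \tag{4.2}
$$
We now find the traces of the three blocks of the Hessian of $F$.

Let $L=\Delta-2g\cdot D$. From (2.1) we have $L\psi=c-|g|^2$ and $L\psi_e=-2\beta c\psi_e$, as well as
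$$
L\psi_{ee}=2|Be|^2-2\beta c\psi_{ee}+4\beta^2c\psi_e^2,\qquad L(\psi_e^2)=2|Be|^2-4\beta c\psi_e^2.
$$
Also $Lb=b'(c-|g|^2)+b''|g|^2$. Since $D_xF=0$ at $(x_0,e)$, we have $\Delta_xF=LF$ there, and (4.2) gives
$$
\Delta_xF=A_0+\psi_e^2\big[2\tau^2P+2\beta(2\beta-\tau)c-4\tau(1+\tau)b\big]. \tag{4.3}
$$

For the mixed block we use $\Delta\psi_e=2Be\cdot g-2\beta c\psi_e$ to find
$$
\sum_j\partial_{x_j}\partial_{\xi_j}F=2\big[\Delta\psi_e+\tau Be\cdot g+\tau\psi_e\Delta\psi-b'\psi_e\big]=-2\psi_eR,
$$
where
$$R=\tau P+(2\beta-\tau)c-(2+\tau)b+b'=\tau(P+c)+Y.$$
The last block has trace $\Delta_\xi F=2(P+c-nb)\le2(P+c)$.

For any real $\alpha$, sum the second derivatives of $F$ in the directions $(e_j,\alpha e_j)$, where $e_1,\dots,e_n$ is an orthonormal basis. This gives
$$0\le\Delta_xF-4\alpha\psi_eR+2\alpha^2(P+c).$$
With the choice $\alpha=\psi_eR/(P+c)$,
$$
0\le\Delta_xF-\psi_e^2\Big[2\tau^2(P+c)+4\tau Y+\frac{2Y^2}{P+c}\Big].
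$$
When we substitute (4.3), the terms $2\tau^2P$ cancel. The remaining coefficient of $\psi_e^2$ is
$$2(\beta-\tau)(2\beta-3\tau)c+4\tau(b-b')-\frac{2Y^2}{P+c},$$
which equals $A_1$ because $\tau=3\beta/4$. $\square$

**Remark:** The mixed derivatives are needed to remove the term $2\tau^2P$, which is unbounded near $\partial\Omega$. The coefficient of $c$ in the last display is negative precisely when $2\beta/3<\tau<\beta$. This explains our choice of $\tau$.

### 4.2 Choice of the barrier

Let $M=\max c$ and $y=\log(M/c)=2\beta(\psi-\min\psi)$. For $\vartheta>0$ set
$$
b=m\beta c,\qquad m=\frac{\vartheta}{98}\,(8-e^{-y}),\qquad \varepsilon=\frac{e^{-y}}{8-e^{-y}}.
$$
Then
$$
\frac\vartheta{14}\le m\le\frac{4\vartheta}{49},\qquad \frac{e^{-y}}8\le\varepsilon\le\frac17, \tag{4.4}
$$
and
$$
b'=-2\beta(1-\varepsilon)b,\qquad b''=4\beta^2(1-3\varepsilon)b\ge0. \tag{4.5}
$$

A lower bound for $K$ also gives a lower bound for the gradient.

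**Lemma 4.3.** *If $K\ge\kappa\beta c\,I$ in $\Omega$ for some $\kappa>0$, then $|g|^2\ge\kappa\,y\,c$.*

**Proof:** Let $f(s)$ be the restriction of $\psi$ to a unit-speed segment starting at a minimum point. Then $f'(0)=0$ and $f''+\tau f'^2\ge\kappa\beta c$. In particular $e^{\tau f}$ is convex, and so $f'\ge0$. Since $\beta\ge\tau$,
$$
\Big(\frac{f'^2}c\Big)'=\frac{2f'}c\,(f''+\beta f'^2)\ge2\kappa\beta f'.
$$
Integrating gives $f'^2/c\ge\kappa y$. $\square$

**Proof of Theorem 4.1:** Let $\vartheta$ be the largest number for which $K\ge bI$ in $\Omega$. By Lemma 2.1, the least eigenvalue of $K$ tends to infinity at the boundary, while $b$ is bounded. So $\vartheta>0$, and there is an interior point of contact.

By (4.4) it is enough to show that $\vartheta>1$. Suppose instead that $\vartheta\le1$. We work at the point of contact, and write $z=|g|^2/c$. Note that $\tau\le1/48$, $2\beta\le1/18$ and $m\le4/49$.

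By (4.5),
$$
A_0\le2m\beta^2c^2\big[(1+\tau)m-\varepsilon-(1-\varepsilon)z\big]. \tag{4.6}
$$

The first two terms of $A_1$ satisfy
$$
-\frac{\beta^2c}8+3\beta(b-b')\le\Big(-\frac{49}{32}+\frac{19}6\Big)m\beta^2c\le\frac{12}7\,m\beta^2c.
$$
For the third term we have
$$\frac Y{\beta c}\ge\frac12-\Big(2+\frac1{48}+\frac1{18}\Big)\frac4{49}>0.33,$$
and so
$$
\frac{2Y^2}{c+(1+\tau)|g|^2}\ge\frac{48}{49}\cdot\frac{2(0.33)^2\beta^2c}{1+z}\ge\frac{18}7\cdot\frac{m\beta^2c}{1+z}.
$$
Together these give
$$A_1\le\frac{12}7\,m\beta^2c\;\frac{z-\frac12}{1+z}.$$
As $\psi_e^2\le zc$ and $1-\varepsilon\ge6/7$, it follows that
$$
\psi_e^2A_1\le2m\beta^2c^2(1-\varepsilon)\max\{z-\tfrac12,0\}. \tag{4.7}
$$

Putting (4.6) and (4.7) into (4.1), we find
$$
\varepsilon+(1-\varepsilon)\min\{z,\tfrac12\}\le(1+\tau)m\le\frac\vartheta{12}. \tag{4.8}
$$
If $z\ge1/2$, the left side is at least $3/7$, which is impossible.

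Otherwise we use Lemma 4.3 with $\kappa=\vartheta/14$. The left side of (4.8) is then at least
$$
\frac{e^{-y}}8+\frac{3\vartheta y}{49}\ \ge\ \frac{3\vartheta}{49}\,(2e^{-y}+y)\ \ge\ \frac{3\vartheta}{49}\,(1+\log2)\ >\ \frac\vartheta{12},
$$
which is again a contradiction. $\square$

## 5 Comparison of two solutions

**Theorem 5.1.** *Let $\Omega$ and $p$ be as in Theorem 1.1. If a solution $u_0$ satisfies (2.2), then it is the only solution.*

Let $u_1$ be any solution. We use subscripts for the quantities of Section 2, and define
$$
w=\psi_1-\psi_0,\quad v=Dw,\quad S=D^2w,\quad r=|v|^2,\quad t=\Delta w,\quad \delta=c_1-c_0.
$$
Subtracting the two equations (2.1) gives
$$
t=2g_1\cdot v-r+\delta=2g_0\cdot v+r+\delta. \tag{5.1}
$$
We integrate with respect to $d\mu=u_1^2\,dx$. The corresponding divergence is
$$\operatorname{div}_\mu V=u_1^{-2}\operatorname{div}(u_1^2V)=\operatorname{div}V-2g_1\cdot V.$$

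### 5.1 A pointwise inequality

**Lemma 5.2.** *The vector field $W=Sv-\frac67\beta\,r\,v$ satisfies*
$$
\operatorname{div}_\mu W\ \ge\ \frac{13}{14}\big(|S|^2-2\beta c_1r\big)+\frac{3n\beta}{28}\,|S|^2. \tag{5.2}
$$

**Proof:** Differentiating $t=|g_1|^2-|g_0|^2+\delta$ gives
$$Dt=2Sg_1+2D^2\psi_0\,v-2\beta(c_1v+\delta g_0).$$
Since $\operatorname{div}(Sv)=|S|^2+v\cdot Dt$, we obtain
$$
\operatorname{div}_\mu(Sv)=|S|^2+2D^2\psi_0(v,v)-2\beta c_1r-2\beta\delta\,g_0\cdot v. \tag{5.3}
$$
From (5.1) we also have
$$
\operatorname{div}_\mu(rv)=r(\delta-r)+2S(v,v). \tag{5.4}
$$

The hypothesis (2.2) on $u_0$, with $c_0=c_1-\delta$, gives
$$2D^2\psi_0(v,v)\ge\frac\beta7(c_1-\delta)r-\frac{3\beta}2(g_0\cdot v)^2.$$
We use this in (5.3), and substitute $2g_0\cdot v=t-r-\delta$ from (5.1). Combining the result with (5.4),
$$
\operatorname{div}_\mu W\ge|S|^2-\frac{13}7\beta c_1r+\beta Q, \tag{5.5}
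$$
where
$$
Q=-\frac38(t-r)^2+\frac58\delta^2-\frac14\delta(t+3r)+\frac67r^2-\frac{12}7S(v,v).
$$

The two terms containing $\delta$ are together at least $-(t+3r)^2/40$. Let $e$ be a unit vector with $v=\sqrt r\,e$, and set $\Lambda=\frac35I-\frac{12}7e\otimes e$. Then
$$
Q\ \ge\ -\frac25t^2+r\operatorname{trace}(\Lambda S)+\frac9{35}r^2\ \ge\ -\frac25t^2-\frac{35}{36}|\Lambda|^2|S|^2.
$$
Now $t^2\le n|S|^2$ and $|\Lambda|^2=\frac{9n}{25}+\frac{216}{245}$, so
$$Q\ge-\Big(\frac{3n}4+\frac67\Big)|S|^2.$$
Finally, $\beta\le1/(12n+12)$ implies that
$$\beta\Big(\frac{3n}4+\frac67\Big)=\frac67\beta(n+1)-\frac{3n\beta}{28}\le\frac1{14}-\frac{3n\beta}{28},$$
and (5.2) follows from (5.5). $\square$

### 5.2 A Hardy inequality

Put the centroid of $\Omega$ at the origin, so that the mirrors are $\nu_1^\perp,\dots,\nu_n^\perp$ for unit vectors $\nu_i$. Let $R_i$ be the corresponding reflections. By Theorem A.2, every solution is invariant under each $R_i$.

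**Lemma 5.3.** *Let $V$ be a smooth vector field with compact support in $\Omega$, such that $V(R_ix)=R_iV(x)$ for each $i$. Then*
$$
\int|DV|^2\,d\mu\ \ge\ 2\beta\int c_1|V|^2\,d\mu.
$$

**Proof:** Fix $\nu=\nu_i$, and let $\Omega^+=\Omega\cap\{x\cdot\nu>0\}$. The function $h=\partial_\nu\psi_1$ is positive in $\Omega^+$, by Theorem A.2. Differentiating (2.1) gives $\operatorname{div}_\mu Dh=-2\beta c_1h$. So for $f\in C_c^\infty(\Omega^+)$,
$$
\int|Df|^2\,d\mu\ \ge\ \int Dh\cdot D(f^2/h)\,d\mu\ =\ 2\beta\int c_1f^2\,d\mu.
$$
The function $V\cdot\nu$ is odd across the mirror, so its restriction lies in $H^1_0(\Omega^+)$. The inequality applies to it by density, and it holds on the other half-domain by symmetry.

Consider the symmetric matrix
$$
N_{jk}=\int\big(DV_j\cdot DV_k-2\beta c_1V_jV_k\big)\,d\mu.
$$
We have shown that $N(\nu_i,\nu_i)\ge0$. Since $N$ commutes with $R_i$, each $\nu_i$ is an eigenvector of $N$. These vectors span $\mathbb R^n$, so every eigenvalue of $N$ is non-negative. Taking the trace gives the result. $\square$

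**Proof of Theorem 5.1:** Let $\zeta$ be a smooth non-decreasing function, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Set $\chi=\zeta(ju_1)$. This has compact support in $\Omega$ and is invariant under each $R_i$. Since $u_1\in H^1_0(\Omega)$,
$$
E_j:=\int|D\chi|^2\,d\mu\le C\int_{\{u_1\le2/j\}}|Du_1|^2\,dx\longrightarrow0\quad\text{as }j\to\infty.
$$
Here and below, $C$ is independent of $j$.

By Lemma 3.1, $v$ is bounded, and so $|W|\le C(|S|+1)$. Integration by parts gives
$$
\int\chi^2\operatorname{div}_\mu W\,d\mu=-2\int\chi\,W\cdot D\chi\,d\mu\le C\int\big(\chi|S||D\chi|+|D\chi|\big)\,d\mu.
$$
Lemma 5.3, applied to $V=\chi v$, gives
$$
\int\chi^2\big(|S|^2-2\beta c_1r\big)\,d\mu\ge-C\int\big(\chi|S||D\chi|+|D\chi|^2\big)\,d\mu.
$$
We combine these with (5.2) and use Young's inequality to find
$$\int\chi^2|S|^2\,d\mu\le C\big(E_j+E_j^{1/2}\big).$$

Letting $j\to\infty$ shows that $S=0$, so $v$ is constant. As $v\cdot\nu_i=0$ on the $i$th mirror, $v=0$. Then (5.1) gives $\delta=0$, which means that $u_1=u_0$. $\square$

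## 6 Existence of a solution satisfying the convexity estimate

It remains to find one solution that satisfies (2.2). We first do this on regular domains, by continuation in $p$. Write $\bar p=1+1/(6n+6)$.

**Lemma 6.1.** *If $\Omega$ is regular and mirror symmetric, then for each $p\in(1,\bar p]$ there is a solution satisfying (2.2).*

**Proof:** Let $\mathcal P$ be the set of $p\in(1,\bar p]$ for which such a solution exists. For $p\in\mathcal P$ the solution is unique, by Theorem 5.1. It is therefore a multiple of the minimizer $U_p$ of Theorem A.4.

The set $\mathcal P$ is closed in $(1,\bar p]$. Indeed, if $p_j\in\mathcal P$ and $p_j\to p>1$, then by Theorem A.4 a subsequence of the solutions converges in $C^2(\overline\Omega)$ to a solution with exponent $p$. The estimate (2.2) passes to the limit.

Next suppose that $p_j\in(1,\bar p]$ and $p_j\to p$, where $p\in\mathcal P$ or $p=1$. Along a subsequence, $U_{p_j}\to U$ in $C^2(\overline\Omega)$. There are two cases:

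- If $p\in\mathcal P$, then $U$ is a multiple of the unique solution, which satisfies (2.2).
- If $p=1$, then $U$ is a first eigenfunction, and Theorem A.3 applies.

In both cases the matrix $K$ formed from $U$ and $p$ is positive definite in $\Omega$. For large $j$, the matrix formed from $U_{p_j}$ and $p_j$ is then positive definite as well. This follows from Lemma 2.1 in a fixed collar, and from uniform convergence on the rest of the domain. By Theorem 4.1, $p_j\in\mathcal P$ for these $j$.

So no sequence outside $\mathcal P$ can converge to a point of $\mathcal P\cup\{1\}$. The set $\mathcal P$ is therefore non-empty and open, and so it is all of $(1,\bar p]$. $\square$

**Proof of Theorem 1.1:** The domains $\Omega_k$ of (2.3) are regular and mirror symmetric. By Lemma 6.1 and Theorem 5.1, each has a unique solution, which satisfies (2.2) and is a multiple of a minimizer.

By Theorem A.4, a subsequence of these solutions converges in $C^2_{\rm loc}(\Omega)$ to a solution on $\Omega$. The limit satisfies (2.2), and by Theorem 5.1 it is the only solution. $\square$

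**Remark:** Symmetry is essential to Lemma 5.3. On a cylinder $\Omega'\times\mathbb R$, the translates of a solution that decays along the axis are distinct solutions. An argument for all convex domains would have to be sharp on this family, and Lemma 5.2 is not.

## Appendix: Standard results

Throughout, $\Omega$ is bounded and convex, and $1<p\le\bar p$.

**Theorem A.1 (Regularity).** *The solutions of (1.1) are exactly its positive weak solutions in $H^1_0(\Omega)$, and they are smooth in $\Omega$. If $\Omega$ is regular, they belong to $C^{2,\alpha}(\overline\Omega)$ and have non-zero gradient on $\partial\Omega$.*

This follows from elliptic estimates, the existence of barriers on convex boundaries, and Hopf's lemma.

**Theorem A.2 (Moving planes; [13], and [5] for non-smooth domains).** *If $\Omega$ is symmetric about $\nu^\perp$, then so is every solution $u$, and $\partial_\nu u<0$ in $\Omega\cap\{x\cdot\nu>0\}$.*

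**Theorem A.3 (The first eigenfunction).** *If $\Omega$ has diameter $d$, its first Dirichlet eigenfunction satisfies $-D^2\log\varphi\ge\pi^2d^{-2}I$.*

Log-concavity is due to Brascamp and Lieb [7]. On regular domains the stated bound is the infinitesimal form of the modulus of concavity in [2]. It extends to all convex domains by exhaustion.

**Theorem A.4 (Minimizers).** *The infimum*
$$\sigma_p=\inf\Big\{\int|DU|^2: U\in H^1_0(\Omega),\ \|U\|_{L^{p+1}}=1\Big\}$$
*is attained by a positive function $U_p$, and $\sigma_p^{1/(p-1)}U_p$ is a solution. Moreover:*

1. *If $\Omega$ is regular and $p_j\to p\in[1,\bar p]$, then a subsequence of $U_{p_j}$ converges in $C^2(\overline\Omega)$. The limit is a positive solution of $-\Delta U=\sigma U^p$, where $\sigma=\lim\sigma_{p_j}>0$.*
2. *If $p$ is fixed and convex domains $\Omega_k$ increase to $\Omega$, then the infima converge. A subsequence of the minimizers converges in $H^1$ and in $C^2_{\rm loc}(\Omega)$ to a minimizer on $\Omega$.*

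In both cases the infima are bounded, and $U_p^{p-1}$ is bounded in $L^s$ with $s=(p+1)/(p-1)>12n$. Moser iteration gives a uniform supremum bound. Rellich's theorem and Schauder estimates then give the convergence.
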